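\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\tran}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
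\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Ledermann bound for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $0<p<1$ and let $\Gamma_n$ be the adjacency matrix of the Erd\H{o}s--R\'enyi graph $G(n,p)$. We prove that with high probability no real diagonal matrix $D$ makes the corank of $\Gamma_n+D$ exceed $(1+o(1))\sqrt{2n}$. This is the classical Ledermann bound, previously known outside a set of matrices of Lebesgue measure zero. Consequently, for almost all graphs, the Burer--Monteiro factorization of the Max-Cut semidefinite program has no spurious local minima at rank $(1+o(1))\sqrt{2n}$. The main step is an overcrowding estimate with the Gaussian exponent that places no bound on the norm of $D$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal shifts and the Ledermann bound}

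For a real symmetric $n\times n$ matrix $M$, define
\begin{equation}
\kappa(M)=\max\{\dim\ker(M+D):\ D\text{ real diagonal}\}.
\end{equation}
This is the largest multiplicity that an eigenvalue can acquire when the diagonal is chosen freely. If $M$ is the adjacency matrix of a graph, it is the largest eigenvalue multiplicity of a discrete Schr\"odinger operator on that graph.

The symmetric matrices of corank at least $k$ form a variety of codimension $k(k+1)/2$, while $D$ supplies $n$ parameters. Ledermann \cite{Led} made this count in the context of factor analysis, where $n-\kappa(M)$ bounds from below the number of common factors needed to explain a covariance matrix $M$. Shapiro turned the count into a theorem.

\begin{theorem}[Ledermann bound for generic matrices \cite{Sha}]\label{thm:generic}
For Lebesgue-almost every real symmetric $n\times n$ matrix $M$ we have $\kappa(M)(\kappa(M)+1)/2\le n$. In particular $\kappa(M)<\sqrt{2n}$.
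\end{theorem}

The largest value allowed by this inequality occurs on a set with nonempty interior; see \cite{DSS}. On the exceptional null set $\kappa$ can be much larger. For the complete graph it equals $n-1$.

The same count underlies the standard guarantee for the Burer--Monteiro method \cite{BM}. Given the adjacency matrix $M$ of a graph, the Goemans--Williamson relaxation \cite{GW} of Max-Cut is
\begin{equation}\label{sdp}
\text{minimize }\tr(MX)\quad\text{over positive semidefinite $X$ with unit diagonal}.
\end{equation}
By results of Barvinok and Pataki \cite{Bar,Pat} it has a solution of rank less than $\sqrt{2n}$. One therefore chooses $k$ of about this size and runs a local method on the non-convex problem
\begin{equation}\label{bm}
\text{minimize }\tr(MYY^\tran)\quad\text{over $Y\in\R^{n\times k}$ with rows of unit length}.
\end{equation}
Boumal, Voroninski and Bandeira \cite{BVB} proved that if $k(k+1)/2>n$, then for Lebesgue-almost every $M$ all local minima of \eqref{bm} solve \eqref{sdp}. Waldspurger and Waters \cite{WW} showed that this threshold is asymptotically optimal for such a statement. O'Carroll, Srinivas and Vijayaraghavan \cite{OSV} found exceptional matrices with spurious local minima for $k$ as large as $n/2$. There are quantitative versions of the guarantee for Gaussian perturbations of the cost \cite{PJB,CM}. For an arbitrary cost, local minima are approximately optimal, with relative error $O(1/k)$ \cite{MMMO}.

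The adjacency matrices form a null set, so neither Theorem \ref{thm:generic} nor the almost-everywhere theorem of \cite{BVB} says anything about any particular graph. It is natural to ask whether their conclusions hold for most graphs. The first result of this type for discrete matrices is Koml\'os's theorem that a random $0$--$1$ matrix is invertible \cite{Kom}. It was extended to symmetric matrices by Costello, Tao and Vu \cite{CTV}, and Tao and Vu proved that $G(n,1/2)$ has simple spectrum \cite{TV:simple}. In these results the diagonal is fixed, or is shifted by a single scalar. Here $n$ real parameters may be chosen after the graph has been revealed. Our main result shows that the generic constant nevertheless survives.

\begin{theorem}[Ledermann bound for random graphs]\label{thm:main}
Fix $p\in(0,1)$ and $\eps>0$, and let $\Gamma$ be the adjacency matrix of $G(n,p)$. For all sufficiently large $n$, with probability at least $1-\exp(-n^{0.9})$,
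\[
\dim\ker(\Gamma+D)\le(1+\eps)\sqrt{2n}\qquad\text{for every real diagonal matrix $D$}.
\]
\end{theorem}

\begin{cor}[No spurious local minima]\label{cor:bm}
Under the same assumptions, the following holds with probability at least $1-\exp(-n^{0.9})$ for $M=\Gamma$. For every $k\ge(1+\eps)\sqrt{2n}$ and every second-order critical point $Y$ of \eqref{bm}, the matrix $YY^\tran$ solves \eqref{sdp}. In particular all local minima of \eqref{bm} are global.
\end{cor}

\begin{remark}
A perturbation of rank one changes $\kappa$ by at most one. Taking $p=1/2$, we therefore obtain the same bound for a random symmetric sign matrix.
\end{remark}

\begin{remark}
Counting the zero patterns of a Schur complement, as $D$ varies, gives $\kappa(\Gamma)=O(\sqrt{n\log n})$ with high probability. We know of no better bound in the literature. Such an argument gains a bounded number of bits from each surplus equation. To reach the constant $\sqrt2$ we need an arbitrarily large multiple of $\log n$ bits from each.
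\end{remark}

We prove only an upper bound, only for real shifts, and only up to a factor $1+o(1)$. We expect the following.

\begin{conjecture}
With high probability $\kappa(\Gamma)(\kappa(\Gamma)+1)/2\le n$ and $\kappa(\Gamma)\ge(1-o(1))\sqrt{2n}$.
\end{conjecture}

\subsection{Overcrowding of small eigenvalues}

For a symmetric matrix $M$, let $N_\eta(M)$ be the number of its eigenvalues in $[-\eta,\eta]$. The diagonal shifts can be discretized at precision $\eta$ using about $\eta^{-n}$ points. For a Gaussian matrix the probability of $k$ eigenvalues in $[-\eta,\eta]$ is of order $\eta^{k(k+1)/2}$ as $\eta\to0$. Comparing the two exponents gives the Ledermann bound, so our task is to recover the Gaussian exponent for a discrete matrix.

Estimates of this kind were obtained by Erd\H{o}s, Schlein and Yau \cite{ESY} for Wigner matrices with smooth entries, and by Nguyen \cite{Ngu} for general entries. For discrete entries they carry an additive error that is at best exponentially small in $n$, which cannot absorb a union bound over $\exp(Cn\log n)$ shifts. A second obstacle is the size of $D$. For general shifts of large norm, small singular value estimates for discrete matrices necessarily deteriorate with the norm \cite{TV:smooth,JSS}.

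Let $A$ be the centered adjacency matrix, so that $A_{ij}=\Gamma_{ij}-p$ for $i\ne j$ and $A_{ii}=0$. In Section \ref{sec:norms} we define an event $\Omega$, consisting of norm bounds for $A$, with $\pr(\Omega^c)\le\exp(-n^{0.98})$.

\begin{theorem}[Overcrowding]\label{thm:over}
Fix $p\in(0,1)$ and $\eps>0$. Let $K$ be a fixed integer that is sufficiently large in terms of $\eps$, and put $\eta=n^{-K}$. The following holds for all sufficiently large $n$. Let $\sqrt n\le k\le2\sqrt n$, and let $D$ be a real diagonal matrix with at least $n/\log^2n$ diagonal entries of absolute value at most $2n^3$. Then
\[
\pr\big(\Omega\cap\{N_\eta(A+D)\ge k\}\big)\le\eta^{(1-\eps)k^2/2}.
\]
\end{theorem}

There is no additive error term, and the remaining entries of $D$ are arbitrary.

The proof uses several established devices. We pass from small eigenvalues to inner products of rows with eigenvectors of minors, as in \cite{ESY,NTV,Ngu}. We relate small ball probabilities to nearly integer vectors by the Fourier method of Hal\'asz \cite{Hal} and Rudelson--Vershynin \cite{RV:rect}. The idea of extracting many almost orthogonal such vectors, to obtain superexponential bounds, is due to Rudelson \cite{Rud}.

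We then exclude these vectors in two different ways. When many entries of $D$ are of moderate size we count them, using a small fingerprint in the spirit of \cite{FJLS,CMMM} and the growth of sumsets as in \cite{NV}. When most entries of $D$ are large we compare the matrix with coupled copies that have been resampled along a chain of blocks. This is a form of the decoupling in \cite{CTV}. The resulting iterated difference is nearly an integer matrix, and we tune the chain so that its size makes this impossible.

\subsection{Overview of the paper}

Section \ref{sec:norms} collects norm and small ball estimates. In Section \ref{sec:structure} we reduce Theorem \ref{thm:over} to the non-existence of certain nearly integer matrices, which we call witnesses. Witnesses are excluded in Section \ref{sec:many} when $D$ has many small entries, and in Section \ref{sec:few} when it has few. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:bm}.

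\subsection{Notation}

The parameters $p,\eps,K$ are fixed and $n$ is large in terms of them. The positive constants $C,c$ and all implied constants may depend on these parameters. We put $\sigma^2=p(1-p)$. A \emph{centered Bernoulli variable} is a copy of $A_{12}$.

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, in which distances between matrices are measured. The stable rank of $F\ne0$ is $\sr(F)=\|F\|_\HS^2/\|F\|^2$.

For index sets $S,T$ we write $M_{S\times T}$ for a submatrix. If $M$ is symmetric then $M_S=M_{S\times S}$. If $U$ is a vector or a matrix with $m$ columns, then $U_S$ consists of its rows indexed by $S$. The diagonal entries of $D$ are $d_i$.

A subspace $E$ is \emph{$\theta$-null} for $M$ if $\|Mx\|\le\theta\|x\|$ for all $x\in E$. For symmetric $M$, we have $N_\theta(M)\ge k$ if and only if there is a $\theta$-null subspace of dimension $k$.

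\section{Norm bounds and small ball estimates}\label{sec:norms}

Let $\Omega$ be the event that $\|A\|\le6\sqrt n$ and
\begin{equation}\label{blocks}
\|A_{S\times T}\|\le\sqrt q\,\log n\qquad\text{whenever }|S|=|T|=q\ge n^{0.98}.
\end{equation}

\begin{lemma}[Norm bounds]\label{lem:norm}
We have $\pr(\Omega^c)\le\exp(-n^{0.98})$.
\end{lemma}

\begin{proof}
For unit vectors $u,v$, Hoeffding's inequality gives $\pr(|u^\tran Av|\ge s)\le2e^{-s^2}$. Using $\frac14$-nets we get $\pr(\|A_{S\times T}\|\ge2s)\le2\cdot81^qe^{-s^2}$ when $|S|=|T|=q$. Take $q=n$ and $s=3\sqrt n$ for the first condition. For the second take $s=\frac12\sqrt q\log n$, and sum over $q$ and the at most $n^{2q}$ pairs $S,T$.
\end{proof}

\begin{lemma}[Small ball estimate, cf.\ \cite{RV:hw}]\label{lem:ball}
Let $\Xi$ be a $q\times q'$ matrix of independent centered Bernoulli variables. For all fixed matrices $F\ne0$ and $Y$ of compatible sizes,
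\[
\pr\Big(\|\Xi F-Y\|_\HS\le\tfrac\sigma2\sqrt q\,\|F\|_\HS\Big)\le2\exp(-cq\,\sr(F)).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{RV:hw}, if $X$ has independent, bounded, centered coordinates of unit variance and $T$ is a fixed matrix, then
\[
\pr\big(\big|\|TX\|-\|T\|_\HS\big|>s\big)\le2\exp(-cs^2/\|T\|^2).
\]
Let $\Xi'$ be an independent copy of $\Xi$. The square of the probability in the lemma is at most $\pr(\|(\Xi-\Xi')F\|_\HS\le\sigma\sqrt q\|F\|_\HS)$. Apply the quoted bound with $X=(\Xi-\Xi')/(\sigma\sqrt2)$ and the linear map $T:X\mapsto XF$. This map has operator norm $\|F\|$ and Hilbert--Schmidt norm $\sqrt q\|F\|_\HS$.
\end{proof}

Coordinates with large diagonal entries can be eliminated by a Schur complement.

\begin{lemma}[Eliminating large entries]\label{lem:schur}
Suppose $\|A\|\le6\sqrt n$. Let $H,L$ be disjoint sets with $|d_i|>n^{0.51}$ for $i\in L$, and let $M=(A+D)_{H\cup L}$. Then $\|M_L^{-1}\|\le2n^{-0.51}$, and $\Psi:=-M_L^{-1}A_{L\times H}$ satisfies $\|\Psi\|\le12n^{-0.01}$. Moreover, for every vector $x$,
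\[
x_L=\Psi x_H+M_L^{-1}(Mx)_L,\qquad\|(M_H+A_{H\times L}\Psi)x_H\|\le2\|Mx\|.
\]
\end{lemma}

\begin{proof}
The least singular value of $M_L$ is at least $n^{0.51}-6\sqrt n$, which gives the norm bounds. The identity restates the rows of $Mx$ indexed by $L$. Substituting it in the other rows gives $(M_H+A_{H\times L}\Psi)x_H=(Mx)_H-A_{H\times L}M_L^{-1}(Mx)_L$.
\end{proof}

When $M_L$ is singular we set $\Psi=0$. Thus $\Psi$ is always defined, and depends only on $A_L$ and $A_{L\times H}$.

\section{Structured and unstructured subspaces}\label{sec:structure}

In Sections \ref{sec:structure}--\ref{sec:few} we assume $0<\eps<1/10$ and $K\ge20000/\eps$, and put
\[
\eta=n^{-K},\qquad m=\lceil n^{0.06}\rceil.
\]

\subsection{Removing rows}

For a subspace $E\subset\R^W$ let
\[
\mL(E,t)=\pr(\|P_Ea\|\le t),
\]
where $P_E$ is the orthogonal projection and $a\in\R^W$ has independent centered Bernoulli coordinates. We call $E$ \emph{structured} if $\mL(E,n\eta)>\eta^{(1-\eps)\dim E}$. Most of the paper is devoted to the following statement.

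\begin{prop}[Null subspaces are unstructured]\label{prop:structure}
Let $W\subset[n]$, and let $D$ be a real diagonal matrix with $|d_i|\le2n^3$ for at least $n/(2\log^2n)$ indices $i\in W$. The probability that $\Omega$ holds and $(A+D)_W$ has a structured $\eta$-null subspace of dimension between $\eps\sqrt n$ and $2\sqrt n$ is at most $\exp(-n^{1.005})$.
\end{prop}

The next lemma converts this into an eigenvalue bound.

\begin{lemma}[Removing rows]\label{lem:rows}
Fix $W\subset[n]$, a diagonal matrix $D$, a number $\theta>0$, and $q_1,\dots,q_{k-1}\in[0,1]$. Put $M=(A+D)_W$. Let $\mE$ be the event that, for all $W'\subset W$ with $|W\setminus W'|\le k$, every $\theta$-null subspace $E$ of $M_{W'}$ of dimension $1\le j<k$ satisfies $\mL(E,2\sqrt n\,\theta)\le q_j$. Then
\[
\pr\big(\mE\cap\{N_\theta(M)\ge k\}\big)\le n^k\prod_{j=1}^{k-1}q_j.
\]
\end{lemma}

\begin{proof}
Suppose $N_\theta(M)\ge k$. We choose indices $v_1,\dots,v_{k-1}$ in turn, writing $W_i=W\setminus\{v_1,\dots,v_i\}$ and $M_i=M_{W_i}$. By interlacing, $N_\theta(M_i)\ge k-i$ for any such choice. Hence $M_{i-1}$ has a unit eigenvector $y$ with eigenvalue $\lambda\in[-\theta,\theta]$. Choose $v_i$ with $|y_{v_i}|\ge n^{-1/2}$.

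Let $a_i=A_{W_i\times\{v_i\}}$ and $y'=y_{W_i}$, so that $M_iy'+y_{v_i}a_i=\lambda y'$. For a unit vector $x$ with $\|M_ix\|\le\theta$ we obtain
\[
|y_{v_i}|\,|\langle a_i,x\rangle|=|\lambda\langle y',x\rangle-\langle y',M_ix\rangle|\le2\theta.
\]
Let $E_i$ be the span of $k-i$ eigenvectors of $M_i$ whose eigenvalues are smallest in absolute value, chosen as a function of $M_i$. It is $\theta$-null. So on $\mE$, for each $i$,
\begin{equation}\label{rowevent}
\|P_{E_i}a_i\|\le2\sqrt n\,\theta\qquad\text{and}\qquad\mL(E_i,2\sqrt n\,\theta)\le q_{k-i}.
\end{equation}

Now fix one of the at most $n^k$ sequences $(v_i)$. The events \eqref{rowevent} with index larger than $i$ are determined by $M_i$, and $a_i$ is independent of $M_i$. Given $M_i$, the $i$th event has probability at most $q_{k-i}$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:over}, assuming Proposition \ref{prop:structure}]
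Apply Lemma \ref{lem:rows} with $W=[n]$ and $\theta=\eta$. Take $q_j=\eta^{(1-\eps)j}$ for $j\ge\eps\sqrt n$ and $q_j=1$ otherwise. Proposition \ref{prop:structure} applies to each of the at most $2^n$ sets $W'$, so $\pr(\Omega\setminus\mE)\le2^n\exp(-n^{1.005})$. Since $k\ge\sqrt n$, we have $\sum_{\eps\sqrt n\le j<k}j\ge(1-\eps)k^2/2$. The probability in the theorem is therefore at most
\[
n^k\eta^{(1-\eps)^2k^2/2}+2^n\exp(-n^{1.005})\le\eta^{(1-3\eps)k^2/2}.
\]
Here we used that $\eta^{k^2}\ge\exp(-Cn\log n)$. Replacing $\eps$ by $\eps/3$ gives the theorem.
\end{proof}

\subsection{Choice of coordinates}

From now until the end of Section \ref{sec:few} we fix $W$ and $D$ as in Proposition \ref{prop:structure}, and set
\[
M=(A+D)_W,\qquad H=\{i\in W:|d_i|\le n^{0.51}\},\qquad L=W\setminus H.
\]
We will look for arithmetic structure on a set $I$ of coordinates, chosen as follows.
\begin{itemize}
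\item \emph{Many small entries.} If $|H|\ge n^{0.95}$, take $I=H$.
\item \emph{Few small entries.} If $|H|<n^{0.95}$, the pigeonhole principle provides $I\subset L$ and a number $d$ such that
\begin{equation}\label{class}
|I|\ge n^{0.995},\qquad n^{0.51}\le d\le2n^3,\qquad d\le|d_i|\le2d\quad(i\in I).
\end{equation}
\end{itemize}

\begin{lemma}[Null vectors are visible on $I$]\label{lem:visible}
The probability that $\Omega$ holds and $M$ has an $\eta$-null subspace of dimension $m$ on which $\|x_I\|\le n^{-5}\|x\|$ is at most $\exp(-n^{1.01})$.
\end{lemma}

\begin{proof}
If $I=H$, then Lemma \ref{lem:schur} gives $\|x_H\|\ge\|x\|/2$ on every $\eta$-null subspace, so the event is empty. Assume \eqref{class}. Let $L'=L\setminus I$, and let $\Psi'$ be the matrix of Lemma \ref{lem:schur} for the pair $H,L'$.

Take a unit vector $x$ in such a subspace, and obtain $y$ by setting its $I$-coordinates to zero. Then $\|My\|\le\eta+5n^3\cdot n^{-5}\le1/n$. By Lemma \ref{lem:schur}, $\|y_{L'}-\Psi'x_H\|\le2n^{-1.51}$. Hence $\|x_H\|\ge1/2$, and the rows of $My$ indexed by $I$ give
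\[
\|(A_{I\times H}+A_{I\times L'}\Psi')x_H\|\le2/n.
\]
Restrict an orthonormal basis of the subspace to $H$, and round the entries to $n^{-3}\Z$. This produces an $|H|\times m$ matrix $F$ with singular values in $[1/4,2]$ such that
\[
\|(A_{I\times H}+A_{I\times L'}\Psi')F\|_\HS\le1.
\]
The matrix $A_{I\times L'}\Psi'$ is independent of $A_{I\times H}$. By Lemma \ref{lem:ball}, for fixed $F$ this has probability at most $2\exp(-cmn^{0.995})$. There are $\exp(O(mn^{0.95}\log n))$ choices of $F$, and the lemma follows.
\end{proof}

\subsection{Nearly integer vectors in structured subspaces}

\begin{definition}[Witness]\label{def:witness}
A matrix $U\in\R^{W\times m}$ is a \emph{witness} if
\begin{enumerate}
\item $\|MU\|_\HS\le2\sqrt m$ and $\|U\|_\HS\le2\sqrt m/\eta$;
\item the $m$ singular values of $U_I$ lie in $[R/2,9R]$ for some $R\in[n^{3300},1/\eta]$;
\item $\dist(U_I,\Z^{I\times m})\le n^{0.285}$.
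\end{enumerate}
\end{definition}

\begin{lemma}[Extracting a witness]\label{lem:witness}
Let $E$ be a structured $\eta$-null subspace of $M$ of dimension between $\eps\sqrt n$ and $2\sqrt n$. Suppose $E$ has no $m$-dimensional subspace on which $\|x_I\|\le n^{-5}\|x\|$. Then a witness exists.
\end{lemma}

\begin{proof}
By the min-max principle, $E$ has a subspace $E'$ of codimension less than $m$ on which $\|x_I\|\ge n^{-5}\|x\|$. Put $j=\dim E'$ and $t=n\eta$. As $m=o(\sqrt n)$,
\begin{equation}\label{large}
\mL(E',t)\ge\mL(E,t)\ge\eta^{(1-\eps/2)j}.
\end{equation}

We first show that a large volume of $E'$ lies near the integer lattice. For a centered Bernoulli variable $\zeta$ and real $s$,
\begin{equation}\label{char}
|\e e^{2\pi is\zeta}|\le\exp\big(-\sigma^2(1-\cos2\pi s)\big)\le\exp\big(-8\sigma^2\dist(s,\Z)^2\big).
\end{equation}
Let $\xi$ be a centered Gaussian vector in $E'$ with covariance $(2\pi t)^{-2}$ times the identity. Then
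\[
\mL(E',t)\le e^{1/2}\,\e e^{-\|P_{E'}a\|^2/2t^2}=e^{1/2}\,\e e^{2\pi i\langle\xi,a\rangle}\le e^{1/2}\,\e\exp\big(-8\sigma^2\dist(\xi_I,\Z^I)^2\big).
\]
Put $\tau=n^{1/4}\log n$ and
\[
S=\{x\in E':\|x\|\le1/\eta,\ \dist(x_I,\Z^I)\le\tau\}.
\]
Both $\exp(-8\sigma^2\tau^2)$ and $\pr(\|\xi\|>1/\eta)\le\exp(-cn^2)$ are $o(\eta^j)$. So \eqref{large} gives $\pr(\xi\in S)\ge\frac12\eta^{(1-\eps/2)j}$. The density of $\xi$ is at most $(3t)^j$, and the map $x\mapsto x_I$ multiplies volumes in $E'$ by at least $n^{-5j}$. Thus the image $S'$ of $S$ has $j$-dimensional volume
\[
\vol(S')\ge(\eta^{-\eps/2}n^{-7})^j\ge\eta^{-\eps j/3}.
\]

Next we find a scale at which $S'$ is spread out. Let $v(R)$ be the largest volume of the intersection of $S'$ with a ball of radius $R$. For $R_0=\eta^{-\eps/6}\ge n^{3300}$ we have $v(R_0)\le R_0^j=\eta^{-\eps j/6}$, while $v(1/\eta)\ge\eta^{-\eps j/3}$. It takes at most $\log(1/\eta)$ quadruplings to pass from $R_0$ to $1/\eta$. Hence there is $R\in[R_0,1/\eta]$ with
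\[
v(4R)\ge e^{\eps j/6}v(R).
\]
Fix a ball of radius $4R$ attaining $v(4R)$, and let $S''$ be its intersection with $S'$.

We now choose $u_1,\dots,u_m\in S''-S''$ inductively. Let $F$ be the span of the vectors already chosen. Split $S''$ into at most $(C\sqrt m)^m$ pieces whose projections to $F$ have diameter at most $R/(4\sqrt m)$. Since $m\log m=o(j)$, some piece has volume greater than $v(R)$. It therefore contains two points at distance more than $R$. Let $u_l$ be their difference, so that
\[
R<\|u_l\|\le8R,\qquad\|P_Fu_l\|\le R/(4\sqrt m),\qquad\dist(u_l,\Z^I)\le2\tau.
\]
The matrix with columns $u_l$ is within $R/4$ of a matrix with orthogonal columns of lengths in $[3R/4,8R]$. Its singular values therefore lie in $[R/2,9R]$.

Each $u_l$ is the restriction to $I$ of an element of $S-S$. Let $U$ have these elements as columns. They lie in $E$ and have norm at most $2/\eta$, which gives (1). Finally $2\tau\sqrt m\le n^{0.285}$, which gives (3).
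\end{proof}

By Lemmas \ref{lem:visible} and \ref{lem:witness}, Proposition \ref{prop:structure} is a consequence of the following.

\begin{prop}[No witness]\label{prop:witness}
The probability that $\Omega$ holds and a witness exists is at most $\exp(-cn^{1.01})$.
\end{prop}

\section{Shifts with many small entries}\label{sec:many}

In this section we prove Proposition \ref{prop:witness} when $I=H$ and $N:=|H|\ge n^{0.95}$. We round a witness to an integer matrix, and take a union bound over the possible results.

\subsection{Fingerprints}

Consider a family $Z_B=(Z_b)_{b\in B}$ of vectors in $\Z^m$. For $\theta\in\R^m/\Z^m$ and $v\in\Z^m$ define
\[
f_B(\theta)=\exp\Big(-\sigma^2\sum_{b\in B}\big(1-\cos2\pi\langle\theta,Z_b\rangle\big)\Big),\qquad\rho_B=\int f_B(\theta)\,d\theta,
\]
and
\[
\delta_B(v)=\frac1{\rho_B}\int\big(1-\cos2\pi\langle\theta,v\rangle\big)f_B(\theta)\,d\theta,\qquad S_B=\{v\in\Z^m:\delta_B(v)\le n^{-0.88}\}.
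\]
By \eqref{char} and Fourier inversion, for independent centered Bernoulli variables $\zeta_b$,
\begin{equation}\label{atom}
\sup_{y\in\R^m}\pr\Big(\sum_{b\in B}\zeta_bZ_b=y\Big)\le\rho_B.
\end{equation}

\begin{lemma}[Existence of a fingerprint]\label{lem:finger}
Let $Z\in\Z^{H\times m}$ have rows $Z_i$ and satisfy $\|Z\|\le10/\eta$. There is a set $B\subset H$ with $|B|\le Cn^{0.94}\log n$ such that $Z_i\in S_B$ for all $i\in H\setminus B$.
\end{lemma}

\begin{proof}
Start with $B=\emptyset$, for which $\rho_B=1$. As long as some $i\notin B$ has $Z_i\notin S_B$, add $i$ to $B$. Since $e^{-s}\le1-s/2$ on $[0,1]$, each step multiplies $\rho_B$ by at most $1-\frac12\sigma^2n^{-0.88}$. On the other hand, $f_B\ge e^{-1}$ on the cube $\|\theta\|_\infty\le\eta/(100\sqrt m)$. So $\rho_B\ge\exp(-Cm\log n)$ at all times, and the process stops after at most $Cmn^{0.88}\log n$ steps.
\end{proof}

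\begin{lemma}[Size of the container]\label{lem:container}
If $S_B$ spans a subspace of dimension at least $0.9m$, then $|S_B|\,\rho_B\le2n^{-0.333m}$.
\end{lemma}

\begin{proof}
The function $f_B$ is the characteristic function of a symmetric compound Poisson vector in $\Z^m$. This vector takes the value $v$ with probability $\rho_B(1-\delta_B(v))$. Hence at most $2/\rho_B$ vectors satisfy $\delta_B(v)\le1/2$.

Choose a prime $\ell\in[n^{0.37},2n^{0.37}]$ and put $h=(m+1)\ell$. The function $\sqrt{\delta_B}$ is subadditive, being a weighted $L^2$ norm of $\theta\mapsto|\sin\pi\langle\theta,v\rangle|$. So any sum of at most $h$ elements of $S_B$ satisfies $\delta_B\le h^2n^{-0.88}\le1/2$.

Let $\Lambda$ be the group generated by $S_B$. It is free abelian of some rank $a\in[0.9m,m]$. Since $S_B$ generates $\Lambda/\ell\Lambda$, we can choose $v_1,\dots,v_a\in S_B$ whose images form a basis of this vector space over $\Z/\ell\Z$. The vectors
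\[
\ell v+c_1v_1+\dots+c_av_a\qquad(v\in S_B,\ 0\le c_i<\ell)
\]
are then distinct, and each is a sum of at most $h$ elements of $S_B$. Therefore $\ell^a|S_B|\le2/\rho_B$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:witness} for many small entries}

Put $Q=D_H+A_{H\times L}\Psi$. This matrix is independent of $A_H$, and on $\Omega$ we have $\|A_H+Q\|\le3n^{0.51}$. Suppose $\Omega$ holds and $U$ is a witness. Let $Z$ be an integer matrix nearest to $U_H$. Its singular values lie in $[R/4,10R]$, and Lemma \ref{lem:schur} gives
\begin{equation}\label{Zsmall}
\|(A_H+Q)Z\|_\HS\le4\sqrt m+3n^{0.51}n^{0.285}\le n^{0.8}.
\end{equation}

Let $B$ be given by Lemma \ref{lem:finger}. The number of possible pairs $(B,Z_B)$ is
\begin{equation}\label{fingercount}
\exp(O(mn^{0.94}\log^2n))=\exp(o(Nm)).
\end{equation}
Fix one of them, and write $B'=H\setminus B$ and $N'=|B'|\ge N/2$. Condition on all entries of $A$ except those of $A_{B'\times B}$ and their mirror images. This fixes $Q$. There are two cases.

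\emph{The rows of $Z_{B'}$ span at least $0.9m$ dimensions.} These rows lie in $S_B$, so Lemma \ref{lem:container} applies, and there are at most $|S_B|^{N'}$ choices for $Z$. For each choice, \eqref{Zsmall} confines $A_{B'\times B}Z_B$ to a fixed ball of radius $n^{0.8}$. This matrix takes values in a fixed translate of $\Z^{N'm}$. The ball contains at most
\[
\Big(C\big(1+n^{0.8}/\sqrt{N'm}\big)\Big)^{N'm}\le(Cn^{0.295})^{N'm}
\]
points of the translate. The rows of $A_{B'\times B}$ are independent, so by \eqref{atom} each point has probability at most $\rho_B^{N'}$. The total contribution is at most
\[
(|S_B|\rho_B)^{N'}(Cn^{0.295})^{N'm}\le(Cn^{-0.038})^{N'm}\le e^{-Nm}.
\]

\emph{The rows of $Z_{B'}$ span fewer than $0.9m$ dimensions.} Their span is generated by at most $m$ integer vectors of norm at most $10/\eta$, so it has $\exp(O(m^2\log n))$ possible values. Fix one, and let the columns of $\Pi$ be an orthonormal basis of its orthogonal complement. The matrix $Z\Pi$ vanishes outside $B$. Hence the fixed matrix $F=Z_B\Pi$ has at least $m/10$ columns and singular values in $[R/4,10R]$. In particular $\sr(F)\ge cm$ and $\|F\|_\HS\ge n$. By \eqref{Zsmall},
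\[
\|(A_{B'\times B}+Q_{B'\times B})F\|_\HS\le n^{0.8}.
\]
By Lemma \ref{lem:ball} this has probability at most $2\exp(-cNm)$.

Adding the two cases and using \eqref{fingercount}, we obtain the bound $\exp(-cNm)\le\exp(-cn^{1.01})$. \qed

\section{Shifts with few small entries}\label{sec:few}

We now prove Proposition \ref{prop:witness} when $|H|<n^{0.95}$ and $I$ satisfies \eqref{class}. The argument of Section \ref{sec:many} is no longer available, because the rounding error in \eqref{Zsmall} would be multiplied by $d$. In compensation, a witness is nearly determined by $A$ together with its rows indexed by $H$, and these rows have little entropy.

\subsection{Tuning a chain of blocks}

For a fixed matrix $u\in\R^{H\times m}$ define
\[
V=V(A)=(\Psi u)_I.
\]
A \emph{chain} is a sequence $I_0,\dots,I_r$ of disjoint subsets of $I$ of a common size $q$, where
\[
1\le r\le200K,\qquad n^{0.98}\le q\le n^{0.99}.
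\]
Given $u$ and a chain, write $I'=I_0\cup\dots\cup I_r$. Let $\mS$ be the set of outcomes $A\in\Omega$ such that
\begin{enumerate}
\item[(a)] $\dist(V,\Z^{I\times m})\le n^{0.29}$;
\item[(b)] $n^{0.35}\le(\sqrt q/d)^r\|V_{I_0}\|_\HS\le2n^{0.35}$;
\item[(c)] $\|V_{I'}\|_\HS\le\sqrt{r+1}\,\|V_{I_0}\|_\HS$;
\item[(d)] $\sr(V_{I_0})\ge mn^{-0.02}/1600$.
\end{enumerate}

\begin{lemma}[Tuning]\label{lem:tune}
If $\Omega$ holds and a witness exists, then $A\in\mS$ for some chain and some $u\in n^{-1}\Z^{H\times m}$ with $\|u\|_\HS\le3\sqrt m/\eta$.
\end{lemma}

\begin{proof}
Obtain $u$ by rounding the entries of $U_H$. Lemma \ref{lem:schur} gives $\|V-U_I\|_\HS\le1$. So (a) holds, and the singular values of $V$ lie in $[R/4,10R]$.

Let $w(q)$ be the Hilbert--Schmidt norm of the $q$ longest rows of $V$. This function is nondecreasing, and
\begin{equation}\label{wq}
w(q+1)^2\le(1+1/q)w(q)^2,\qquad w(q)^2\ge\frac qn\|V\|_\HS^2\ge\frac{qmR^2}{16n}.
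\end{equation}
Put $g(r,q)=(\sqrt q/d)^rw(q)$, $q_-=\lceil n^{0.98}\rceil$ and $q_+=\lfloor n^{0.99}\rfloor$. We have
\[
n^{3299}\le g(0,q_-)\le n^{K+1},\qquad n^{-3}\le\sqrt{q_-}/d\le n^{-0.01}.
\]
Let $r$ be the least integer with $g(r,q_-)<n^{0.35}$. Then $1000\le r\le200K$ and $g(r,q_-)\ge n^{0.35-3}$. Consequently
\[
g(r,q_+)\ge(q_+/q_-)^{500}g(r,q_-)>n^{0.35}.
\]
By \eqref{wq} we have $g(r,q+1)\le2g(r,q)$ for $q\ge q_-$. Hence some $q\in[q_-,q_+]$ satisfies $n^{0.35}\le g(r,q)\le2n^{0.35}$.

Let $I_0$ index the $q$ longest rows of $V$, and choose $I_1,\dots,I_r$ arbitrarily; there is room as $|I|\ge n^{0.995}$. Then (b) and (c) hold. Property (d) follows from \eqref{wq} and $\|V_{I_0}\|\le10R$.
\end{proof}

\subsection{Coupling construction}

Fix $u$ and a chain, and let $A'$ be an independent copy of $A$. For $\omega\in\{0,1\}^r$ form $A^\omega$ from $A$ as follows. For each $l$ with $\omega_l=1$, replace the block $I_{l-1}\times I_l$ and its mirror image by the corresponding blocks of $A'$. These $r$ blocks are independent of each other and of the remaining entries. Applying the Cauchy--Schwarz inequality once for each block gives
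\begin{equation}\label{box}
\pr(A\in\mS)^{2^r}\le\pr\big(A^\omega\in\mS\text{ for all }\omega\big).
\end{equation}

Let $\Delta_l=A^{e_l}-A$, where $e_l$ is the $l$th coordinate vector, and put $\lambda=2\sqrt q\log n$. Define
\[
F_0=V(A)_{I_0},\qquad F_l=D_{I_l}^{-1}(A'-A)_{I_l\times I_{l-1}}F_{l-1}\quad(1\le l\le r).
\]
We call $J\subset I_l$ \emph{large} if $|I_l\setminus J|\le4n^{0.72}$.

\begin{lemma}[The iterated difference]\label{lem:diff}
Suppose $A^\omega\in\mS$ for all $\omega$. Then $\|\Delta_l\|\le\lambda$ for all $l$, and there is a large set $J\subset I_r$ with $\|(F_r)_J\|_\HS\le2n^{0.345}$.
\end{lemma}

\begin{proof}
The bound on $\Delta_l$ follows from \eqref{blocks} for $A$ and $A^{e_l}$. Note that $\lambda/d\le n^{-0.01}$.

Let $G=M_L^{-1}$, formed from $A$, and let $G'=G_{I'\times I'}$. The identity
\[
G=D_L^{-1}-D_L^{-1}A_LD_L^{-1}+D_L^{-1}A_LGA_LD_L^{-1}
\]
together with \eqref{class} and Lemma \ref{lem:schur} gives
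\begin{equation}\label{Gdiag}
\|G'-D_{I'}^{-1}\|\le C\sqrt n/d^2\le Cn^{-0.01}/d.
\end{equation}
The matrix $\Delta_\omega=\sum_l\omega_l\Delta_l$ is supported on $I'\times I'$. By the Neumann series,
\[
V(A^\omega)_{I'}=\sum_{s\ge0}(-G'\Delta_\omega)^sV(A)_{I'}.
\]
Consider
\[
T=\sum_\omega(-1)^{|\omega|}V(A^\omega)_{I_r}.
\]
Expand each power into words $G'\Delta_{l_s}\cdots G'\Delta_{l_1}$. The alternating sum removes every word that omits one of the letters $1,\dots,r$. The words of length $s>r$ contribute at most $C(\lambda/d)^{r+1}\|V_{I'}\|_\HS$. The remaining words have length $r$ and coefficient $+1$. By \eqref{Gdiag}, replacing $G'$ by $D_{I'}^{-1}$ in them costs at most $Cn^{-0.01}(\lambda/d)^r\|V_{I'}\|_\HS$.

After this replacement, only one word has nonzero rows in $I_r$. Indeed, $\Delta_l$ connects only $I_{l-1}$ and $I_l$, and the only walk that uses each connection once and ends in $I_r$ is $I_0,I_1,\dots,I_r$. This word gives $F_r$. Using (b) and (c), we conclude that
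\[
\|T-F_r\|_\HS\le Cn^{-0.01}(2\log n)^rn^{0.35}\le n^{0.345}.
\]
Also $\|F_r\|_\HS\le(\lambda/d)^r\|F_0\|_\HS\le2(2\log n)^rn^{0.35}$, so $\|T\|_\HS\le n^{0.36}$.

By (a), the matrix $T$ is within $2^rn^{0.29}$ of an integer matrix $Y$. Since $\|Y\|_\HS\le2n^{0.36}$, at most $4n^{0.72}$ rows of $Y$ are nonzero. On the set $J$ of the other rows we have $\|(F_r)_J\|_\HS\le2^rn^{0.29}+n^{0.345}\le2n^{0.345}$.
\end{proof}

\begin{lemma}\label{lem:S}
For every $u$ and every chain, $\pr(A\in\mS)\le\exp(-mn^{0.955})$.
\end{lemma}

\begin{proof}
Condition on an outcome $A\in\mS$, and reveal the blocks of $A'$ in the order $l=1,\dots,r$. Say that step $l$ \emph{succeeds} if
\[
\|(F_l)_J\|_\HS\ge\frac\sigma8\cdot\frac{\sqrt q}{d}\,\|F_{l-1}\|_\HS\qquad\text{for every large }J\subset I_l.
\]
If all steps succeed, then (b) gives $\|(F_r)_J\|_\HS\ge(\sigma/8)^rn^{0.35}>2n^{0.345}$ for every large $J$. So by Lemma \ref{lem:diff}, on the event in the right-hand side of \eqref{box} some step fails, and $\|\Delta_i\|\le\lambda$ for all $i$.

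Suppose that every step $i<l$ succeeds and has $\|\Delta_i\|\le\lambda$. Each such step multiplies the stable rank by at least $(\sigma/(16\log n))^2$. Hence by (d),
\[
\sr(F_{l-1})\ge cmn^{-0.02}\log^{-2r}n.
\]
The block $A'_{I_l\times I_{l-1}}$ is independent of $A$ and $F_{l-1}$. For a large set $J$ we have $|J|\ge q/2$ and
\[
\|(F_l)_J\|_\HS\ge\frac1{2d}\big\|A'_{J\times I_{l-1}}F_{l-1}-A_{J\times I_{l-1}}F_{l-1}\big\|_\HS.
\]
There are at most $\exp(n^{0.73})$ large sets. By Lemma \ref{lem:ball}, step $l$ fails with conditional probability at most
\[
2\exp\big(n^{0.73}-cmn^{0.96}\log^{-2r}n\big)\le\exp(-mn^{0.959}).
\]
Thus the right-hand side of \eqref{box} is at most $r\exp(-mn^{0.959})$. As $r$ is bounded, the lemma follows.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:witness}}

In Lemma \ref{lem:tune} there are $\exp(O(mn^{0.95}\log n))$ choices of $u$ and $\exp(O(n))$ chains. Since $mn^{0.95}\ge n^{1.01}$, Lemma \ref{lem:S} and the union bound give a total probability of at most $\exp(-n^{1.01})$. This completes the proofs of Proposition \ref{prop:witness}, Proposition \ref{prop:structure} and Theorem \ref{thm:over}. \qed

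\section{Proof of Theorem \ref{thm:main}: reduction to finitely many shifts}\label{sec:main}

We first show that a shift with a large kernel satisfies the hypothesis of Theorem \ref{thm:over}.

\begin{lemma}[Many entries are of polynomial size]\label{lem:apriori}
The probability that $\Omega$ holds and some real diagonal $D$ satisfies both
\[
\dim\ker(A+D)\ge\sqrt n\qquad\text{and}\qquad|\{i:|d_i|\le n^3\}|<n/\log^2n
\]
is at most $e^{-cn}$.
\end{lemma}

\begin{proof}
Let $W=\{i:|d_i|\le n^3\}$ and $k=\lceil\sqrt n\rceil$. If $(A+D)x=0$, then $\|x_{W^c}\|\le n^{-3}\|Ax\|\le6n^{-5/2}\|x\|$. Hence $\|x_W\|\ge\|x\|/2$ and $\|(A+D)_Wx_W\|\le36n^{-2}\|x\|$. Rounding the entries of $D_W$ to $n^{-2}\Z$ gives a diagonal matrix $D'$ with $N_{1/n}(A_W+D')\ge k$.

There are $\exp(O(n/\log n))$ possible pairs $(W,D')$. By Lemma \ref{lem:ball}, every subspace $E$ of dimension $j\ge1$ satisfies $\mL(E,2/\sqrt n)\le2e^{-cj}$. So Lemma \ref{lem:rows} applies with $\theta=1/n$, $q_j=\min(1,2e^{-cj})$ and $\mE$ the sure event. Each pair thus has probability at most $(2n)^ke^{-ck(k-1)/2}$, and the union bound completes the proof.
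\end{proof}

Large entries are discretized through their reciprocals. Let $\eta=n^{-K}$ and $\delta=\eta/n^2$, and put
\[
\mD=\big(\delta\Z\cap[-1,1]\big)\cup\big\{1/w:\ w\in\delta\Z,\ 0<|w|\le1\big\},\qquad|\mD|\le5/\delta.
\]

\begin{lemma}[Rounding]\label{lem:round}
Suppose $\|A\|\le6\sqrt n$ and $\dim\ker(A+D)\ge k$. There is a diagonal matrix $D'$ with entries in $\mD$ such that $N_\eta(A+D')\ge k$, and $|d_i'|\le2n^3$ whenever $|d_i|\le n^3$.
\end{lemma}

\begin{proof}
If $|d_i|\le1$, choose $d_i'\in\mD\cap[-1,1]$ with $|d_i'-d_i|\le\delta$. Otherwise choose a nonzero $d_i'\in\mD$ with $|1/d_i'-1/d_i|\le\delta$. The assertion on the size of $d_i'$ holds since $\delta\le n^{-3}/2$.

For $x\in\ker(A+D)$, put $x_i'=x_i$ if $|d_i|\le1$, and $x_i'=d_ix_i/d_i'$ otherwise. As $d_ix_i=-(Ax)_i$, we have
\[
\|x'-x\|\le\delta\|Ax\|\le6\sqrt n\,\delta\|x\|,\qquad\|D'x'-Dx\|\le\delta\|x\|.
\]
So the linear map $x\mapsto x'$ is injective, and
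\[
\|(A+D')x'\|=\|A(x'-x)+D'x'-Dx\|\le(36n+1)\delta\|x\|\le\eta\|x'\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\eps<1/10$. Let $k=\lceil(1+\eps)\sqrt{2n}\rceil$, and fix $K\ge6/\eps$ large enough for Theorem \ref{thm:over}. Suppose that $\Omega$ holds, that the event of Lemma \ref{lem:apriori} does not, and that $\kappa(A)\ge k$. By Lemma \ref{lem:round}, some $D'$ with entries in $\mD$ satisfies the hypothesis of Theorem \ref{thm:over} and has $N_\eta(A+D')\ge k$.

Since $(1-\eps)k^2/2\ge(1+\eps/2)n$, the probability of this is at most
\[
(5n^2/\eta)^n\,\eta^{(1+\eps/2)n}=(5n^2\eta^{\eps/2})^n\le e^{-n}.
\]
With Lemmas \ref{lem:norm} and \ref{lem:apriori} we obtain $\pr(\kappa(A)\ge k)\le\exp(-n^{0.9})$. The matrix $\Gamma-A$ is the sum of a scalar matrix and a matrix of rank one. So outside this event $\kappa(\Gamma)\le\kappa(A)+1\le k\le(1+2\eps)\sqrt{2n}$. Replacing $\eps$ by $\eps/2$ finishes the proof.
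\end{proof}

The deduction of Corollary \ref{cor:bm} follows \cite{JBAS,BVB}. A feasible $Y$ is a \emph{second-order critical point} of \eqref{bm} if there is a diagonal $D$ with the following two properties. First, $(M+D)Y=0$. Second, $\tr(V^\tran(M+D)V)\ge0$ for every $V\in\R^{n\times k}$ whose rows are orthogonal to the corresponding rows of $Y$. Every local minimum has these properties.

\begin{proof}[Proof of Corollary \ref{cor:bm}]
Apply Theorem \ref{thm:main} with $\eps/2$, so that $\kappa(\Gamma)<k$. The columns of $Y$ lie in $\ker(\Gamma+D)$, so $Yz=0$ for some unit vector $z\in\R^k$. For any $x\in\R^n$ we may take $V=xz^\tran$, which gives $x^\tran(\Gamma+D)x\ge0$. Hence $\Gamma+D$ is positive semidefinite. For every $X$ that is feasible in \eqref{sdp},
\[
\tr(\Gamma X)=\tr((\Gamma+D)X)-\tr D\ge-\tr D=\tr(\Gamma YY^\tran).\qedhere
\]
\end{proof}

\end{document}
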